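\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KB}{\mathcal{K}_B}
\newcommand{\LB}{\mathcal{L}_B}
\newcommand{\QB}{\mathcal{Q}_B}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the UCT for $C^*$-algebras with finite complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
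\maketitle

\begin{abstract}
Willett and Yu showed that if a separable unital $C^*$-algebra decomposes over nuclear $C^*$-algebras satisfying the Universal Coefficient Theorem (UCT), then it is nuclear and satisfies the UCT. Their proof takes place in controlled $KK$-theory. We give a short proof using only classical $KK$-theory.

There are two steps. First, we trivialize an extension over the two halves of a decomposition, and join the trivializations by a Lipschitz path in the corona algebra. Evaluating this path at the approximately central element of the decomposition shows that the extension is a limit of trivial ones. Second, an infinite composition of homotopies in Cuntz's picture of $KK$-theory shows that this approximate statement already implies the UCT.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Willett and Yu \cite{WY} that, for nuclear $C^*$-algebras, the Universal Coefficient Theorem passes through approximate Mayer-Vietoris decompositions.

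The letters $A$ and $B$ always stand for separable $C^*$-algebras.

\subsection{The Universal Coefficient Theorem}

Following Rosenberg and Schochet \cite{RS}, one says that $A$ satisfies the \emph{Universal Coefficient Theorem} (UCT) when the natural sequence
$$
0\to \Ext^1_{\mathbb{Z}}(K_*(A),K_{*+1}(B))\to KK(A,B)\to \Hom(K_*(A),K_*(B))\to 0
$$
is defined and exact for every $B$. This happens exactly when $A$ is $KK$-equivalent to a separable commutative $C^*$-algebra \cite{RS,Sk}. We call $B$ \emph{acyclic} if $K_*(B)=0$. If $A$ satisfies the UCT and $B$ is acyclic, then $KK^*(A,B)=0$.

The UCT can fail, by work of Skandalis \cite{Sk}. Whether it can fail for a nuclear $C^*$-algebra is a central problem, surveyed in \cite{BBWW}. This makes it useful to have conditions for the UCT that can be tested on finite subsets. Dadarlat \cite{Dad03} found one: it suffices for a nuclear $A$ to be locally approximated by subalgebras with the UCT. Willett and Yu found another, to which we now turn.

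\subsection{Decompositions and the main theorem}

\begin{definition}[{\cite[Definition 1.1]{WY}}]\label{dec def}
A unital $C^*$-algebra $A$ \emph{decomposes} over a class $\mathcal{C}$ of unital $C^*$-algebras if the following holds. Given $\epsilon>0$ and a finite set $X$ of contractions in $A$, one can find $C^*$-subalgebras $C,D,E\in\mathcal{C}$ of $A$, all containing $1_A$, and $h\in E$ with $0\leq h\leq 1$, such that:
\begin{enumerate}[(i)]
\item each $x\in X$ satisfies $\|[h,x]\|<\epsilon$;
\item for each $x\in X$, the distances $d(hx,C)$, $d((1-h)x,D)$ and $d(h(1-h)x,E)$ are less than $\epsilon$;
\item \label{near} each contraction $e\in E$ satisfies $d(e,C)<\epsilon$ and $d(e,D)<\epsilon$.
\end{enumerate}
\end{definition}

The theorem we reprove is \cite[Theorem 1.2]{WY}. The proof is completed in Section \ref{main sec}.

\begin{theorem}[Willett-Yu]\label{main}
Let $A$ be separable and unital, and suppose that it decomposes over the class of separable nuclear $C^*$-algebras satisfying the UCT. Then $A$ is nuclear, and $A$ satisfies the UCT.
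\end{theorem}

\subsection{$C^*$-algebras with finite complexity}

Decompositions can be iterated. Starting from a class $\mathcal{D}$ of unital $C^*$-algebras, let $\mathcal{D}_0$ consist of the unital $C^*$-algebras in which every finite subset can be approximated arbitrarily well by a subalgebra from $\mathcal{D}$. For an ordinal $\alpha>0$, let $\mathcal{D}_\alpha$ consist of those that decompose over $\bigcup_{\beta<\alpha}\mathcal{D}_\beta$. Members of some $\mathcal{D}_\alpha$ have \emph{finite complexity relative to $\mathcal{D}$} \cite[Definition 1.3]{WY}. Transfinite induction turns Theorem \ref{main} into the next result, which is \cite[Theorem 1.4]{WY}.

\begin{corollary}\label{fc cor}
Suppose that all members of $\mathcal{D}$ are separable and nuclear, and satisfy the UCT. Then every separable unital $C^*$-algebra of finite complexity relative to $\mathcal{D}$ is nuclear and satisfies the UCT.
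\end{corollary}

\subsection{An approximate reformulation of the UCT}

Write $\QB$ for the corona algebra of $B\otimes\K$. Classes in Kasparov's group $\Ext(A,B)$ are represented by $*$-homomorphisms $A\to\QB$. We will verify the UCT through the following criterion.

\begin{theorem}\label{reform}
Let $A$ be nuclear. Suppose that for every acyclic $B$, every class in $\Ext(A,B)$ has a representative $\tau:A\to\QB$ that is a point-norm limit of $*$-homomorphisms $\tau_n:A\to\QB$ with $[\tau_n]=0$. Then $A$ satisfies the UCT.
\end{theorem}

The principle behind this is due to Dadarlat. He showed in \cite[Section 5]{Dad05} that for nuclear $C^*$-algebras one may work modulo the closure of zero in $KK$ when testing for $KK$-equivalence or for the UCT. His argument uses the Kirchberg-Phillips theorem. Carri\'{o}n and Schafhauser \cite{CS} proved the statement on equivalences by shape theory instead, and Bunke and D\"{u}nzinger \cite{BD} related it to phantom maps in $E$-theory. We need none of these results: Theorem \ref{reform} will follow from Cuntz's picture of $KK$-theory and the elementary Lemma \ref{contract}.

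\subsection{Strategy for the proof of the main theorem}

Let $B$ be acyclic, and embed $A$ in $\QB$ using a representation of infinite multiplicity. By Paschke duality, a class in $\Ext(A,B)$ is given by $a\mapsto pa$, where $p\in\QB$ is a projection commuting with $A$. To apply Theorem \ref{reform}, we look for isometries with range projection $p$ that almost commute with $A$.

Take $C$, $D$, $E$, $h$ as in Definition \ref{dec def}. The UCT for $C$ and $D$ provides two isometries with range projection $p$, one commuting with $C$ and one with $D$. The UCT for $E$ lets us join them, up to a small error, by a path $g$ of such isometries that almost commute with $E$. This path can be made $8$-Lipschitz. A sequence of better and better decompositions therefore gives a continuous path in the sequence algebra of $\QB$, where all the errors vanish. There we may substitute $h$ for the parameter of the path, and the resulting isometry $g(h)$ commutes with $A$.

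The only earlier proof of Theorem \ref{main} that we know is the one in \cite{WY}; a special case is sketched along the same lines in \cite[Section 5]{BBWW}. It uses the controlled $KK$-groups and Milnor sequence built in \cite{WY0}, a Mittag-Leffler argument, a comparison between several models of the controlled groups, and a controlled boundary map with an exactness property. None of this is needed below. We do take three ideas from \cite{WY}: to run a Mayer-Vietoris argument with acyclic coefficients, using one representation for all the subalgebras; to average using amenability, as in \cite{CSSWW}; and to speed up homotopies by passing to matrices, as in \cite{OY}. Substituting an approximately central element for a real variable is familiar from the Connes-Higson construction \cite{CH}.

\begin{remark}
Besides standard properties of $KK$ and $\Ext$, we quote three classical results: Cuntz's picture of $KK$-theory, Paschke duality, and Haagerup's theorem on amenability. They are stated as Theorems \ref{cuntz}, \ref{paschke} and \ref{haagerup}. No result of \cite{WY} or \cite{WY0} is used. On the other hand, we do not recover the quantitative statements about controlled $KK$-groups that are proved in \cite{WY} along the way.
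\end{remark}

\subsection{Notation and conventions}

We put $\KB:=B\otimes\K$, write $\LB$ for its multiplier algebra, and set $\QB:=\LB/\KB$. The unit ball of a $C^*$-algebra $F$ is $F_1$. Unital subalgebras share the unit of the ambient algebra. We write $\oplus$ for block sums, $1_k$ for the $k\times k$ identity matrix, and $\sim$ for Murray-von Neumann equivalence. Paths are parametrized by $[0,1]$ unless we say otherwise.

Let $\Nb:=\N\cup\{\infty\}$ be the one-point compactification, and let $c_0(B):=C_0(\N,B)$. For a class $\xi$ in $KK^i(A,c_0(B))$ or $KK^i(A,C(\Nb,B))$, we write $\xi(n)\in KK^i(A,B)$ for its image under evaluation at $n$. For nuclear $A$ we use Kasparov's natural isomorphism $\Ext(A,B)\cong KK^1(A,B)$ without comment. See \cite{Bl} for this and other background.

\subsection{Outline of the paper}

Section \ref{reform sec} proves Theorem \ref{reform}. Section \ref{com sec} contains three lemmas on projections and unitaries, which we apply to commutants in $\QB$. Section \ref{mv sec} is the Mayer-Vietoris argument, and Section \ref{main sec} deduces Theorem \ref{main} and Corollary \ref{fc cor}.

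\section{Reformulating the UCT}\label{reform sec}

In this section we prove Theorem \ref{reform}. We first give a criterion for arbitrary separable $C^*$-algebras, and then translate it into the language of extensions in the nuclear case.

\subsection{The general case}

We use Cuntz's picture of $KK$-theory \cite{Cu} in the following form. Here $[R,B]$ is the set of homotopy classes of $*$-homomorphisms from $R$ to $B$.

\begin{theorem}[Cuntz]\label{cuntz}
Every separable $C^*$-algebra $N$ is $KK$-equivalent to a separable stable $C^*$-algebra $R$ such that the natural map $[R,B]\to KK(R,B)$ is bijective for every separable stable $B$.\footnote{Take $R=qN\otimes\K$. The canonical map $qN\to N$ is a $KK$-equivalence, and for stable $B$ one has $KK(N,B)\cong[qN,B]\cong[qN\otimes\K,B]$. See also \cite[Section 17.6]{Bl}.} \qed
\end{theorem}

\begin{lemma}\label{contract}
Let $R$ be a separable $C^*$-algebra. Suppose there are $*$-homomorphisms $\phi_n:R\to R$, each homotopic to the identity, such that $\phi_n(r)\to0$ for all $r\in R$. Then $R$ is contractible.
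\end{lemma}

\begin{proof}
Let $(r_j)$ be a dense sequence in $R$, and put $\psi_0:=\id_R$. Given $\psi_{k-1}$, choose $n_k$ so large that $\psi_k:=\phi_{n_k}\circ\psi_{k-1}$ satisfies $\|\psi_k(r_j)\|<1/k$ for all $j\leq k$. Choose a homotopy $(\theta^{(k)}_s)_{s\in[0,1]}$ from $\id_R$ to $\phi_{n_k}$, and define
$$
\psi_{k-1+s}:=\theta^{(k)}_s\circ\psi_{k-1},\qquad s\in[0,1].
$$
This gives a point-norm continuous family $(\psi_t)_{t\geq0}$ of $*$-homomorphisms. If $t\geq k$, then $\psi_t$ is $\psi_k$ followed by a $*$-homomorphism, so $\|\psi_t(r_j)\|<1/k$ for $j\leq k$. Thus $\psi_t(r)\to0$ as $t\to\infty$ for every $r\in R$. Putting $\psi_\infty:=0$ gives a homotopy from $\id_R$ to zero.
\end{proof}

\begin{proposition}\label{criterion}
Suppose that for every acyclic $B$ and every $x\in KK^1(A,B)$ there is $\xi\in KK^1(A,c_0(B))$ with $\xi(n)=x$ for all $n\in\N$. Then $A$ satisfies the UCT.
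\end{proposition}

\begin{proof}
There is a separable commutative $C^*$-algebra with the same $K$-theory as $A$ (see \cite[Section 23.10]{Bl}). Let $P$ be a $KK$-equivalent $C^*$-algebra as in Theorem \ref{cuntz}. As $P$ satisfies the UCT, some class in $KK(P,A\otimes\K)$ induces an isomorphism on $K$-theory. By the choice of $P$, this is the class of a $*$-homomorphism $\phi:P\to A\otimes\K$.

The mapping cone $N$ of $\phi$ is acyclic. For every $B$ there is an exact Puppe sequence \cite[Section 19.4]{Bl}, natural in $B$:
\begin{equation}\label{puppe}
\cdots\to KK^0(P,B)\to KK^0(N,B)\to KK^1(A,B)\xrightarrow{\phi^*}KK^1(P,B)\to\cdots.
\end{equation}
Let $R$ be obtained from $N$ by Theorem \ref{cuntz}. For acyclic $B$ we have $KK^*(P,B)=0$, so line \eqref{puppe} gives a natural isomorphism
$$
KK(R,B)\cong KK^1(A,B).
$$
Both $R$ and $c_0(R)$ are acyclic. The hypothesis, applied with $B=R$, therefore gives $\xi\in KK(R,c_0(R))$ such that $\xi(n)=[\id_R]$ for all $n$.

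As $c_0(R)$ is stable, $\xi$ is the class of a $*$-homomorphism $R\to c_0(R)$. Its components $\phi_n:R\to R$ tend pointwise to zero. Each has the same $KK$-class as $\id_R$, and so is homotopic to $\id_R$ by the choice of $R$. Lemma \ref{contract} shows that $R$ is contractible. Hence $KK^*(N,B)=0$ for all $B$. By line \eqref{puppe}, $\phi^*$ is then an isomorphism for all $B$, so $\phi$ is a $KK$-equivalence. Thus $A$ satisfies the UCT.
\end{proof}

\subsection{The nuclear case}

What remains is one direction of Pimsner's description of convergent sequences in $KK$-theory (compare \cite[Theorem 3.5]{Dad05}). For extensions it is immediate.

\begin{proof}[Proof of Theorem \ref{reform}]
Let $B$ be acyclic, let $x\in KK^1(A,B)=\Ext(A,B)$, and let $\tau$ and $\tau_n$ be as in the statement. With $\tau_\infty:=\tau$, these maps define a $*$-homomorphism
$$
A\to C(\Nb,\QB)=C(\Nb,\LB)/C(\Nb,\KB)\subseteq\mathcal{Q}_{C(\Nb,B)}.
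$$
Its class $y\in KK^1(A,C(\Nb,B))$ satisfies $y(\infty)=x$, and $y(n)=0$ for $n\in\N$. Let $\bar x$ be the image of $x$ under the inclusion of $B$ in $C(\Nb,B)$ as constant functions. Then $(\bar x-y)(\infty)=0$. As the sequence
$$
0\to c_0(B)\to C(\Nb,B)\to B\to0
$$
splits, $\bar x-y$ comes from a class $\xi\in KK^1(A,c_0(B))$. We have $\xi(n)=x$ for all $n\in\N$, so Proposition \ref{criterion} applies.
\end{proof}

\section{Commutants, averaging, and homotopies}\label{com sec}

In this section and the next, $A$ is unital and nuclear, and $B$ is non-zero. Fix a faithful unital representation of $A$ on $\ell^2$ with infinite multiplicity. We regard $A$ as a unital subalgebra of $\QB$ by means of the injective composition
$$
A\to\mathcal{B}(\ell^2)\to\LB\to\QB.
$$
For a subalgebra $F$ of $\QB$, we write $F^c$ for its commutant in $\QB$. We now collect the facts needed to construct isometries and paths in these commutants.

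\subsection{Paschke duality}

The next theorem is Valette's extension \cite{Va} of Paschke's duality theorem \cite{Pa}; see also \cite[Section 3]{Th}. It rests on Kasparov's version of Voiculescu's theorem \cite{Ka}. It holds for every separable unital nuclear $C^*$-algebra that is faithfully and unitally represented on $\ell^2$ with infinite multiplicity, so in our setting it reads as follows.

\begin{theorem}[Paschke, Valette]\label{paschke}
Let $F$ be a unital nuclear $C^*$-subalgebra of $A$. Sending a projection $p\in F^c$ to the $*$-homomorphism $a\mapsto pa$ induces an isomorphism $K_0(F^c)\cong\Ext(F,B)$. Moreover, $K_1(F^c)\cong KK(F,B)$. \qed
\end{theorem}

In particular, $K_*(F^c)=0$ if $F$ also satisfies the UCT and $B$ is acyclic.

Since the multiplicity is infinite, $A^c$ contains two isometries whose range projections sum to one. Thus $1\sim1_k$ over $A^c$ for all $k\geq1$. Let us call a projection $p\in A^c$ \emph{absorbing} if $p\sim p\oplus1_k$ over $A^c$ for all $k\geq1$.

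\begin{lemma}\label{absorb}
Every class in $K_0(A^c)$ is the class of an absorbing projection. If $p$ is absorbing, and $F$ is a unital $C^*$-subalgebra of $A$ with $K_0(F^c)=0$, then there is an isometry $v\in F^c$ with $vv^*=p$.
\end{lemma}

\begin{proof}
As $1\sim1_k$ for all $k$, we have $[1]=0$ in $K_0(A^c)$, and every projection in a matrix algebra over $A^c$ is equivalent to one in $A^c$. So any class has the form $[q]$ for a projection $q$, and any projection $p\in A^c$ with $p\sim q\oplus1$ is an absorbing representative.

For the second statement, note that $A^c\subseteq F^c$ and that $[p]=[1]$ in $K_0(F^c)$. Hence for some $k$ we have $p\sim p\oplus1_k\sim1\oplus1_k\sim1$ over $F^c$.
\end{proof}

\subsection{Averaging}

We use Haagerup's theorem \cite[Theorem 3.1]{Ha} in the form recorded in \cite[Lemma 3.1]{CSSWW}. Here $\widehat\otimes$ is the projective tensor product of Banach spaces, and $e(a\otimes b)e':=ea\otimes be'$.

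\begin{theorem}[Haagerup]\label{haagerup}
Let $E$ be a unital nuclear $C^*$-algebra, $X\subseteq E_1$ a finite set, and $\eta>0$. Then there is a finite convex combination $m=\sum_i t_i\,a_i\otimes a_i^*$ with all $a_i\in E_1$, such that $\|1-\sum_it_ia_ia_i^*\|<\eta$ and $\|em-me\|_{E\widehat\otimes E}<\eta$ for all $e\in X$. \qed
\end{theorem}

In a corona algebra, this allows us to average to an element that commutes exactly. The second half of the next proof is a standard argument with quasicentral approximate units \cite{Ar}; it is an instance of the saturation theorem of Farah and Hart \cite[Theorem 1.4]{FH}.

\begin{lemma}\label{average}
Let $E$ be a separable, unital, nuclear $C^*$-subalgebra of $\QB$. If $u\in\QB$ satisfies $\|[u,e]\|\leq\delta$ for all $e\in E_1$, then there is $y\in E^c$ with $\|y-u\|\leq\delta$.
\end{lemma}

\begin{proof}
With the notation of Theorem \ref{haagerup}, put $x:=\sum_it_ia_i[u,a_i^*]$. Then $\|x\|\leq\delta$ and
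$$
u+x=\sum_it_ia_iua_i^*+\Big(1-\sum_it_ia_ia_i^*\Big)u.
$$
The bimodule map $E\widehat\otimes E\to\QB$ given by $a\otimes b\mapsto aub$ has norm at most $\|u\|$, so $\|[u+x,e]\|\leq3\eta\|u\|$ for $e\in X$. Thus, if $(e_j)$ is a dense sequence in $E_1$, we can find $x_k\in\QB$ with
$$
\|x_k\|\leq\delta\quad\text{and}\quad\|[u+x_k,e_j]\|<2^{-k}\quad\text{for }j\leq k.
$$

Choose norm-preserving lifts $\tilde u,\tilde x_k,\tilde e_j\in\LB$. Let $(b_k)_{k\geq1}$ be an increasing approximate unit for $\KB$ that is quasicentral for $\tilde u$ and all the $\tilde e_j$. Passing to a subsequence, we may arrange that the elements $f_k:=(b_{k+1}-b_k)^{1/2}$ satisfy
\begin{equation}\label{qc}
\|[f_k,\tilde u]\|,\quad\|[f_k,\tilde e_j]\|,\quad\|f_k[\tilde u+\tilde x_k,\tilde e_j]\|\ <\ 2^{-k}\qquad\text{for }j\leq k.
\end{equation}
For the last inequality, use that $f_k^2\leq1-b_k$, and that for $c\in\LB$ the norms $\|c^*(1-b_l)c\|$ converge to $\|c+\KB\|^2$ as $l\to\infty$.

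Since $\sum_kf_k^2=1-b_1$ strictly, the series $\tilde x:=\sum_kf_k\tilde x_kf_k$ converges strictly and $\|\tilde x\|\leq\delta$. By line \eqref{qc}, $\tilde u+\tilde x$ agrees modulo $\KB$ with $\sum_kf_k(\tilde u+\tilde x_k)f_k$. Again by line \eqref{qc}, the commutator of this sum with $\tilde e_j$ is a norm-convergent series in $\KB$. So the image $y\in\QB$ of $\tilde u+\tilde x$ commutes with every $e_j$, and $\|y-u\|\leq\delta$.
\end{proof}

\subsection{Short homotopies}

The next lemma is well known. Compare \cite[Proposition 1.31]{OY} and \cite[Section 4.4]{WY}.

\begin{lemma}\label{short}
Let $u$ be a unitary in a unital $C^*$-algebra $F$, with $[u]=0$ in $K_1(F)$. Then for some $k\geq1$ there is an $8$-Lipschitz path of unitaries in $M_{k+1}(F)$ from $1_{k+1}$ to $u\oplus1_k$.
\end{lemma}

\begin{proof}
After adding an identity block to $u$, we may choose unitaries $u=u_0,u_1,\dots,u_m=1$ with $m\geq1$ and $\|u_j-u_{j+1}\|\leq1$. Put
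\begin{align*}
U&:=(u_0\oplus u_0^*)\oplus(u_1\oplus u_1^*)\oplus\cdots\oplus(u_{m-1}\oplus u_{m-1}^*)\oplus1,\\
V&:=u_0\oplus(u_1^*\oplus u_1)\oplus\cdots\oplus(u_m^*\oplus u_m).
\end{align*}
Let $\rho_t$ be the $2\times2$ rotation matrix with angle $t$. For any unitary $w$, the path $(w\oplus1)\rho_t(w^*\oplus1)\rho_t^*$, $t\in[0,\pi/2]$, joins $1_2$ to $w\oplus w^*$ and has length at most $\pi$. Applying this in all bracketed blocks at once gives paths of length at most $\pi$ from the identity to $U$, and from $V$ to $u\oplus1_{2m}$. As $\|U-V\|\leq1$, the path $U\exp(t\log(U^*V))$ joins $U$ to $V$ and has length at most $\pi/3$. The total length is less than $8$, and we parametrize proportionally to arc length.
\end{proof}

\section{A Mayer-Vietoris argument}\label{mv sec}

We keep the conventions of Section \ref{com sec}. The following proposition is the main step in the proof of Theorem \ref{main}.

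\begin{proposition}\label{mv}
Suppose that $A$ decomposes over the class of nuclear $C^*$-algebras satisfying the UCT, and that $B$ is acyclic. Let $p\in A^c$ be an absorbing projection. Then there are isometries $z_n\in\QB$ such that $z_naz_n^*\to pa$ for all $a\in A$.
\end{proposition}

We prepare for the proof with two lemmas. The first constructs a path from one decomposition, and the second evaluates a path at $h$.

\subsection{Constructing a path}

\begin{lemma}\label{path}
Let $B$ be acyclic, let $p\in A^c$ be absorbing, and let $0<\epsilon<1/4$. Let $C$, $D$, $E$ be unital nuclear $C^*$-subalgebras of $A$ that satisfy the UCT and condition \eqref{near} of Definition \ref{dec def}. Then there is an $8$-Lipschitz path $g$ of isometries in $\QB$, all with range projection $p$, such that
$$
g(0)\in D^c,\qquad d(g(1),C^c)\leq8\epsilon,\qquad\|[g(t),e]\|\leq2\epsilon
$$
for all $t\in[0,1]$ and $e\in E_1$.
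\end{lemma}

\begin{proof}
By Theorem \ref{paschke}, the $K$-theory groups of $C^c$, $D^c$ and $E^c$ vanish. Lemma \ref{absorb} gives isometries $v\in C^c$ and $w\in D^c$ with $vv^*=ww^*=p$. Condition \eqref{near} implies that $\|[v,e]\|\leq2\epsilon$ and $\|[w,e]\|\leq2\epsilon$ for all $e\in E_1$. Hence the unitary $u:=w^*v$ satisfies $\|[u,e]\|\leq4\epsilon$ for all $e\in E_1$.

Lemma \ref{average} gives $y\in E^c$ with $\|y-u\|\leq4\epsilon<1$. Then $y$ is invertible, and the spectrum of $|y|$ lies in $[1-4\epsilon,1+4\epsilon]$. So $u':=y|y|^{-1}$ is a unitary in $E^c$ with $\|u'-u\|\leq8\epsilon$. As $K_1(E^c)=0$, Lemma \ref{short} gives an $8$-Lipschitz path $f$ of unitaries in some $M_{k+1}(E^c)$ from $1_{k+1}$ to $u'\oplus1_k$.

Since $1\sim1_{k+1}$ and $p$ is absorbing, there are rows $r,s\in M_{1,k+1}(A^c)$ with
$$
r^*r=1_{k+1},\qquad rr^*=1,\qquad s^*s=p\oplus1_k,\qquad ss^*=p.
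$$
Define
$$
g(t):=s\,(w\oplus1_k)\,f(t)\,r^*.
$$
This is an $8$-Lipschitz path with $g(t)^*g(t)=1$ and $g(t)g(t)^*=p$. The entries of $s$, $f(t)$ and $r$ commute with $E$, so $\|[g(t),e]\|\leq\|[w,e]\|\leq2\epsilon$ for $e\in E_1$. We have $g(0)=s(w\oplus1_k)r^*\in D^c$. Finally, $wu=v$, so $g(1)=s(wu'\oplus1_k)r^*$ is within $8\epsilon$ of $s(v\oplus1_k)r^*\in C^c$.
\end{proof}

\subsection{Patching}

\begin{lemma}\label{patch}
Let $C$, $D$, $E$ be unital $C^*$-subalgebras of a unital $C^*$-algebra $M$, with $E\subseteq C\cap D$, and let $h\in E$ be a positive contraction. Let $g$ be a continuous path of isometries in $M$ with a common range projection $p$. Assume that every $g(t)$ commutes with $E$, that $g(0)$ commutes with $D$, and that $g(1)$ commutes with $C$.

Then there is an isometry $z\in M$ with $zz^*=p$ that commutes with every $x\in M$ satisfying
\begin{equation}\label{exact}
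[h,x]=0,\qquad hx\in C,\qquad(1-h)x\in D,\qquad h(1-h)x\in E.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the commutant of $h$ in $M$. As $C[0,1]$ is nuclear, there is a $*$-homomorphism
$$
\theta:C([0,1],G)=C[0,1]\otimes G\to M,\qquad\phi\otimes y\mapsto\phi(h)y.
$$
Put $z:=\theta(g)$. The functions $g^*g$ and $gg^*$ are constant with values $1$ and $p$, so $z^*z=1$ and $zz^*=p$.

The Bernstein polynomials of $g$ converge uniformly to $g$. Therefore
$$
z=\lim_{m\to\infty}\sum_{j=0}^m\binom{m}{j}h^j(1-h)^{m-j}g(j/m).
$$
Let $x$ be as in line \eqref{exact}, and let $m\geq1$. As $h$ commutes with $x$ and with $g(j/m)$,
$$
\big[h^j(1-h)^{m-j}g(j/m),\,x\big]=\big[g(j/m),\,h^j(1-h)^{m-j}x\big].
$$
The element $h^j(1-h)^{m-j}x$ lies in $D$ if $j=0$, in $C$ if $j=m$, and in $E$ otherwise. In each case it commutes with $g(j/m)$. Hence $[z,x]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mv}]
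Choose increasing finite sets $X_n\subseteq A_1$ with dense union in $A_1$, and numbers $\epsilon_n\in(0,1/4)$ tending to zero. Let $C_n$, $D_n$, $E_n$, $h_n$ be as in Definition \ref{dec def} for $X_n$ and $\epsilon_n$, and let $g_n$ be the corresponding path from Lemma \ref{path}.

Put $M:=\ell^\infty(\N,\QB)/c_0(\QB)$, which contains $\QB$ as the constant sequences. Let $C$, $D$, $E$ be the images in $M$ of $\prod_nC_n$, $\prod_nD_n$, $\prod_nE_n$, and let $h\in E$ be the image of $(h_n)$. Condition \eqref{near} of Definition \ref{dec def} gives $E\subseteq C\cap D$. The other two conditions show that line \eqref{exact} holds for $x\in\bigcup_nX_n$, and so for all $x\in A$.

Let $g(t)\in M$ be the image of $(g_n(t))$. The path $g$ is $8$-Lipschitz, hence continuous, and it consists of isometries with range projection $p$. By the estimates in Lemma \ref{path}, every $g(t)$ commutes with $E$, while $g(0)$ commutes with $D$ and $g(1)$ commutes with $C$. Lemma \ref{patch} now gives an isometry $z\in M$ that commutes with $A$ and satisfies $zz^*=p$. Thus $zaz^*=pa$ for all $a\in A$.

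Lift $z$ to a bounded sequence $(z_n)$ in $\QB$. Then $z_naz_n^*\to pa$ for all $a\in A$, and $z_n^*z_n\to1$. Discarding finitely many terms and replacing $z_n$ by $z_n|z_n|^{-1}$ makes each $z_n$ an isometry.
\end{proof}

\section{Main theorems}\label{main sec}

We now prove the results stated in the introduction. We begin with nuclearity, which was proved in \cite[Section 7.2]{WY} using completely positive approximations. It is quicker to compare tensor norms.

\begin{lemma}\label{nuc}
If a unital $C^*$-algebra $A$ decomposes over nuclear $C^*$-algebras, then it is nuclear.
\end{lemma}

\begin{proof}
Let $F$ be any $C^*$-algebra, and let $x=\sum_{i=1}^ma_i\otimes b_i$ be in the algebraic tensor product $A\odot F$, with all the $a_i$ and $b_i$ contractions. Apply Definition \ref{dec def} to $\{a_1,\dots,a_m\}$ and $\epsilon>0$. This gives $x_C\in C\odot F$ and $x_D\in D\odot F$ that are within $m\epsilon$ of $(h\otimes1)x$ and $((1-h)\otimes1)x$ respectively, in every $C^*$-norm on $A\odot F$. As $C$ is nuclear,
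$$
\|x_C\|_{A\otimes_{\max}F}\leq\|x_C\|_{C\otimes_{\max}F}=\|x_C\|_{A\otimes_{\min}F}\leq\|x\|_{\min}+m\epsilon,
$$
and likewise for $x_D$. Hence $\|x\|_{\max}\leq2\|x\|_{\min}+4m\epsilon$. Letting $\epsilon\to0$, we see that the quotient map $A\otimes_{\max}F\to A\otimes_{\min}F$ is bounded below, and so is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{nuc} shows that $A$ is nuclear. We check the hypothesis of Theorem \ref{reform}. Let $B$ be acyclic. We may assume that $B\neq0$, and embed $A$ in $\QB$ as in Section \ref{com sec}. By Theorem \ref{paschke} and Lemma \ref{absorb}, any class in $\Ext(A,B)$ is represented by $\tau(a):=pa$ for some absorbing projection $p\in A^c$. By Proposition \ref{mv}, $\tau$ is the point-norm limit of $*$-homomorphisms $\tau_n(a):=z_naz_n^*$, where the $z_n$ are isometries.

It remains to see that $[\tau_n]=0$. The self-adjoint unitary
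$$
\begin{pmatrix}1-z_nz_n^*&z_n\\z_n^*&0\end{pmatrix}\in M_2(\QB)
$$
is an exponential, so it lifts to a unitary in $M_2(\LB)$. It conjugates $0\oplus a$ to $\tau_n(a)\oplus0$. Since $a\mapsto0\oplus a$ lifts to a $*$-homomorphism into $M_2(\LB)$, so does $\tau_n\oplus0$. Thus $[\tau_n]=0$, and Theorem \ref{reform} shows that $A$ satisfies the UCT.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fc cor}]
Let $A\in\mathcal{D}_\alpha$ be separable, and argue by transfinite induction on $\alpha$. Suppose first that $\alpha=0$. A $C^*$-subalgebra $C$ of $A$ with $d(1_A,C)<1$ contains an invertible element of $A$, and so contains $1_A$. Taking $D=E=C$ and $h=1$ therefore shows that $A$ decomposes over $\mathcal{D}$, and Theorem \ref{main} applies. If $\alpha>0$, then $A$ decomposes over the separable members of $\bigcup_{\beta<\alpha}\mathcal{D}_\beta$. These are nuclear and satisfy the UCT by the inductive hypothesis, so Theorem \ref{main} applies again.
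\end{proof}

\end{document}
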